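\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tnorm}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rx}{\mathsf{x}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

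\numberwithin{equation}{section}

\title[A subset of \(\ell_1\) without large Euclidean subsets]{A subset of \(\ell_1\) \\ without large Euclidean subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonlinear Dvoretzky problem for finite subsets of \(\ell_1\). A Hamming cube with \(n\) points contains \(n^{1-\epsilon}\) points of Euclidean distortion \(\epsilon^{-1/2+o(1)}\), and no subset of \(\ell_1\) was known to behave worse. We show that the cube is not extremal. More precisely, we construct arbitrarily large \(n\)-point subsets of \(\ell_1\) in which any \(n^{1-\epsilon}\) points have Euclidean distortion at least \(\epsilon^{-3/4+o(1)}\).
\end{abstract}

\maketitle

\section{Introduction}

The \textit{Euclidean distortion} \(c_2(X)\) of a metric space \((X,d)\) is the infimum of all \(D\geq 1\) for which there is a map \(f\colon X\to \ell_2\) with
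\[
\tfrac{1}{D}\, d(x,y)\leq \abs{f(x)-f(y)}\leq d(x,y)
\]
for all \(x\), \(y\in X\). The nonlinear Dvoretzky problem, introduced by Bourgain, Figiel and Milman \cite{BFM}, asks for large subsets of small Euclidean distortion in a given finite metric space. Bartal, Linial, Mendel and Naor \cite{BLMN} discovered that subsets of almost linear size exist once the distortion is allowed to be a large constant. The optimal form of their theorem is due to Mendel and Naor \cite{MN-ramsey} (see also \cite{NT}): every \(n\)-point metric space contains \(n^{1-\epsilon}\) points of Euclidean distortion \(O(1/\epsilon)\). Expander graphs show that \(1/\epsilon\) is the correct order \cite{BLMN}. These results have applications to online algorithms and distance oracles, and they have a counterpart for Hausdorff dimension \cite{MN-hausdorff}.

Here we consider the same problem for subsets of \(\ell_1\). Let \(D(\epsilon)\) be the smallest \(D\) such that every finite set \(X\subset \ell_1\) has a subset \(Y\) with
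\[
\abs{Y}\geq \abs{X}^{1-\epsilon} \quad\text{and}\quad c_2(Y)\leq D.
\]
The basic example is the Hamming cube \(\{0,1\}^k\), which was analyzed in \cite{BLMN}. For large \(k\), every subset of this size has distortion at least \(c\,\epsilon^{-1/2}\), and error-correcting codes attain this bound up to a factor of order \(\sqrt{\log(1/\epsilon)}\). Hence,
\begin{equation}\label{eq:known}
c\,\epsilon^{-1/2}\leq D(\epsilon)\leq C\epsilon^{-1},
\end{equation}
and we are not aware of any published improvement of either exponent. See \cite{KK} for recent results on dense subsets of cubes.

\begin{question}\label{qe:main}
Is the Hamming cube extremal in the nonlinear Dvoretzky problem for \(\ell_1\)? That is, does \(D(\epsilon)=\epsilon^{-1/2+o(1)}\) hold as \(\epsilon\to 0\)?
\end{question}

There is a good reason to expect an affirmative answer. If no points are discarded, then the cube is indeed the worst case. Enflo \cite{enflo} showed that a cube with \(n\) points has distortion \(\sqrt{\log_2 n}\). Conversely, every \(n\)-point subset of \(\ell_1\) has distortion \(O(\sqrt{\log n})\) by a theorem of Chang, Naor and Ren \cite{CNR}, who removed a factor \(\log\log n\) from the bound of Arora, Lee and Naor \cite{ALN}. An affirmative answer would extend these results from \(\epsilon\approx 1/\log n\) to all \(\epsilon\), in the same way as the bound \(O(1/\epsilon)\) extends Bourgain's bound \(O(\log n)\) for general metric spaces \cite{bourgain}. Our main result is that the answer is negative.

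\begin{theorem}\label{thm:main}
There is a constant \(c>0\) with the following property. For every \(\epsilon\in(0,\frac12]\) and every sufficiently large \(n\) there is an \(n\)-point set \(X\subset\ell_1\) such that every \(Y\subset X\) with \(\abs{Y}\geq n^{1-\epsilon}\) satisfies
\begin{equation}\label{eq:main}
c_2(Y)\geq \frac{c\,\epsilon^{-3/4}}{\log^{4}(1/\epsilon)}.
\end{equation}
\end{theorem}

Thus, the lower exponent in \eqref{eq:known} can be raised from \(\frac12\) to \(\frac34\). We do not determine the exact exponent; see Section~\ref{sec:exponent}. The same examples apply to Hausdorff dimension.

\begin{corollary}\label{cor:hausdorff}
For every \(\epsilon\in(0,\frac12]\) there is a compact set \(X\subset \ell_1\) with \(0<\dim_H X<\infty\) such that \eqref{eq:main} holds for every \(Y\subset X\) with \(\dim_H Y\geq (1-\epsilon)\dim_H X\).
\end{corollary}

Both statements are deduced from the following theorem. It shows that the bound \(O(\sqrt{\log n})\) can remain almost sharp after nearly all points have been discarded.

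\begin{theorem}\label{thm:robust}
There is a constant \(c>0\) and, for infinitely many \(n\), an \(n\)-point set \(M\subset\ell_1\) such that every \(Y\subset M\) with
\[
\abs{Y}\geq n\cdot \exp\Big(-c\Big(\frac{\log n}{\log\log n}\Big)^{1/3}\Big)
\]
satisfies \(c_2(Y)\geq c\sqrt{\log n}\,/(\log\log n)^{7/2}\).
\end{theorem}

For comparison, a cube with \(n\) points has subsets of this size whose distortion is only \((\log n)^{1/3+o(1)}\).

The space \(M\) is a discretization of the \(\ell_1\)-product \((\Omega,d)\) of \(m\) copies of a Laakso-type space with \(W=\sqrt m\) levels, which we construct in Section~\ref{sec:construction}. It combines two classical obstructions. The product structure forces a factor \(\sqrt m\), by Enflo's argument. The levels force a further factor \(\sqrt W\), by uniform convexity, as in \cite{laakso, lang-plaut, NR}. Examples in which a single-scale obstruction is multiplied by a multi-scale one were previously found by Jaffe, Lee and Moharrami \cite{JLM}.

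The main work is to show that the product of the two factors survives on an arbitrary subset \(S\subset\Omega\) of measure \(e^{-W}\). Such a set can have gaps at every level and need not contain any of the configurations used in the classical arguments. In Section~\ref{sec:variance}, we prove a version of Enflo's bound that holds on subsets. In Section~\ref{sec:affine}, we smooth a Lipschitz map on \(S\) with Gaussian noise and follow its derivative from fine to coarse scales. This is in the spirit of \cite{eldan, HN}. At each scale the gaps of \(S\) produce an error which, in the Hilbert--Schmidt norm, may be as large as the derivative itself. However, this error is an average of rank-one matrices, and in the nuclear norm it is smaller than our bound for the derivative by a factor of about \(\sqrt m\). Therefore, \(\sqrt m\) levels can be crossed, and on one of them the map is almost affine. In Section~\ref{sec:graphs}, we show that a map whose derivative has small nuclear norm takes almost the same value at points all over its domain. In Section~\ref{sec:collapse}, we conclude that two distant points of \(S\) have nearby images. The theorems above are derived in Section~\ref{sec:proofs}.

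\section{Schatten norms, entropy and concentration}\label{sec:prelim}

We write \(a\lesssim b\) if \(a\leq Cb\) for a universal constant \(C\), and \(a\asymp b\) if \(a\lesssim b\lesssim a\). The letter \(H\) denotes a finite-dimensional Euclidean space, and \(\abs{\,\cdot\,}\) denotes Euclidean norms.

For a linear map \(A\colon\R^m\to H\), let \(\norm{A}_p\) be the \(\ell_p\)-norm of its singular values. So \(\norm{A}_1\) is the \textit{nuclear norm} and \(\norm{A}_\infty\) is the operator norm. We have \(\norm{A}_1\leq m^{1-1/p}\norm{A}_p\) and \(\abs{\tr(TA)}\leq \norm{T}_\infty\norm{A}_1\). The map \(v\otimes w\colon u\mapsto \langle w,u\rangle v\) satisfies \(\norm{v\otimes w}_p=\abs{v}\,\abs{w}\) for every \(p\). If \(A\) is random, we put \(\tnorm{A}_p=(\E\norm{A}_p^p)^{1/p}\). Ricard and Xu \cite{RX}, building on \cite{BCL}, proved that
\begin{equation}\label{eq:RX}
(p-1)\,\tnorm{A-\E[A\,|\,\mathcal F]}_p^2\leq \tnorm{A}_p^2-\tnorm{\E[A\,|\,\mathcal F]}_p^2
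\end{equation}
for every \(p\in(1,2]\) and every sub-\(\sigma\)-algebra \(\mathcal F\).

The relative entropy of two probability measures is denoted by \(\KL(\nu\,|\,P)\). We use the chain rule, the data processing inequality, and the inequality
\begin{equation}\label{eq:DV}
\int \phi\, d\nu\leq \KL(\nu\,|\,P)+\log\int e^{\phi}\,dP.
\end{equation}
Taking \(\phi=-\log P(S)\cdot 1_S\), we see that
\begin{equation}\label{eq:mass}
\nu(S)\geq\tfrac12 \quad\text{implies}\quad P(S)\geq e^{-2\KL(\nu\,|\,P)-2}.
\end{equation}

A separable pseudometric space with a Borel probability measure \(P\) is called \textit{\(s\)-subgaussian} if \(\iint \exp(d(x,y)^2/s^2)\,dP\,dP\leq 2\). Products always carry the product measure and the sum of the pseudometrics. If \(\Psi\) is a \(1\)-Lipschitz function on a product of \(k\) such spaces, then
\begin{equation}\label{eq:subgaussian}
\E\exp\Big(\frac{(\Psi-\E\Psi)^2}{Cks^2}\Big)\leq 2
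\end{equation}
for a universal constant \(C\). This is the subgaussian form of McDiarmid's inequality; see \cite{kontorovich}. In particular, for a larger constant \(C\) and all \(t\geq1\),
\begin{equation}\label{eq:tail}
\Pr\big[\abs{\Psi-\E\Psi}>Cs\sqrt{kt}\,\big]<e^{-t}.
\end{equation}

\section{Construction of \((\Omega,d)\)}\label{sec:construction}

From now on, \(m\) is a sufficiently large power of \(64\), and
\[
W=\sqrt m,\qquad \ell=10\log_2 m,\qquad q=m^{400},\qquad r_j=2^{-j\ell}=m^{-10j}.
\]
Let \(\T=\R/2\Z\). The flat metrics of \(\T\) and \(\T^m\) are written as \(\abs{h-h'}\). By the \textit{digits} of \(h\in\T\) we mean the binary digits of its fractional part, where we prefer terminating expansions. A level \(j\in\{1,\ldots,W\}\) is \textit{open} at \(h\) if the digit number \(j\ell+1\) of \(h\) equals \(1\), that is, if
\[
h \bmod r_j\in [r_j/2,\, r_j).
\]
Otherwise it is \textit{closed} at \(h\). Let \(\Omega_1=\T\times\{1,\ldots,q\}^W\). We call \(h\) the \textit{height} and \(\sigma_1,\ldots,\sigma_W\) the \textit{labels} of the point \((h,\sigma)\in\Omega_1\). One should think of a circle that splits into \(q\) branches wherever a level is open. We metrize \(\Omega_1\) by a random cut, in the way series-parallel graphs are embedded into \(\ell_1\) in \cite{GNRS}.

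\begin{definition}\label{def:d}
Let \(\beta(n,w)\in\{0,1\}\) be independent fair bits, indexed by the integers \(n\geq1\) and the finite words \(w\) over \(\{1,\ldots,q\}\). Given \(\sigma\), define \(\theta_1,\theta_2,\ldots\) recursively by \(\theta_n=\beta(n,w_n)\), where \(w_n\) lists, in increasing order of \(j\), those labels \(\sigma_j\) for which \(j\ell+1<n\) and \(\theta_{j\ell+1}=1\). Put
\[
\theta(\sigma)=\sum_{n\geq1}2^{-n}\theta_n, \qquad \chi(h,\sigma)=(-1)^{\lfloor h-\theta(\sigma)\rfloor},
\]
and \(d_1(x,y)=\Pr[\chi(x)\neq\chi(y)]\) for \(x\), \(y\in\Omega_1\).
\end{definition}

Then \(d_1\) is a pseudometric bounded by \(1\), and \(x\mapsto\frac12\chi(x)\) maps \((\Omega_1,d_1)\) isometrically into \(L_1\).

\begin{lemma}\label{lem:metric}
Let \((h,\sigma)\), \((h',\sigma')\in\Omega_1\) and \(j\in\{1,\ldots,W\}\).
\begin{enumerate}
\item\label{it:horizontal} We have \(d_1((h,\sigma),(h',\sigma))=\abs{h-h'}\).
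\item\label{it:vertical} If \(\sigma\) and \(\sigma'\) agree at all levels below \(j\) that are open at \(h\), then \(d_1((h,\sigma),(h,\sigma'))\leq r_j\). If they agree at all levels that are open at \(h\), then this distance is zero.
\item\label{it:lower} Suppose that \(\sigma\) and \(\sigma'\) agree at the levels \(1,\ldots,j-1\), that \(\sigma_j\neq\sigma_j'\), and that \(h\), \(h'\in r_j\cdot[k+\frac{9}{16},\,k+\frac{15}{16}]\) for some integer \(k\). Then \(d_1((h,\sigma),(h',\sigma'))\geq r_j/16\).
\end{enumerate}
\end{lemma}

\begin{proof}
The word \(w_n\) is determined by \(\theta_1,\ldots,\theta_{n-1}\), so \(\theta(\sigma)\) is uniformly distributed in \([0,1]\). Since \(\chi(\cdot,\sigma)\) changes sign exactly at \(\theta(\sigma)+\Z\), we obtain \eqref{it:horizontal}.

Suppose that \(\sigma\) and \(\sigma'\) agree at all levels below \(j\) that are open at \(h\), and let \(n\leq j\ell+1\). If the first \(n-1\) digits of \(\theta(\sigma)\) and \(\theta(\sigma')\) agree with those of \(h\), then both use the same word \(w_n\), and so their \(n\)-th digits coincide. Hence, there are two possibilities. The two numbers may deviate from \(h\) at the same digit \(n\leq j\ell+1\), and then \(\chi(h,\sigma)=\chi(h,\sigma')\) almost surely. Otherwise both share their first \(j\ell+1\) digits with \(h\), and this happens with probability \(r_j/2\). If \(\sigma\) and \(\sigma'\) agree at all open levels, then the argument applies to every \(n\). This proves \eqref{it:vertical}.

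In the situation of \eqref{it:lower}, condition on the second possibility. Level \(j\) is open at \(h\), so \(\sigma\) and \(\sigma'\) use different words \(w_n\) for all \(n>j\ell+1\). Thus, \(\theta(\sigma)\) and \(\theta(\sigma')\) are independent and, modulo \(1\), uniformly distributed in \(r_j\cdot[k+\frac12,k+1]\). The relative positions \(t\), \(t'\) of \(h\), \(h'\) in this interval lie in \([\frac18,\frac78]\). So the two signs differ with conditional probability \(t(1-t')+t'(1-t)\geq\frac18\).
\end{proof}

Let \(\Omega=\Omega_1^m\), let \(d\) be the sum of the pseudometrics \(d_1\), and let \(P\) be the uniform probability measure on \(\Omega\). For \(x\in\Omega\), we denote by \(h(x)\in\T^m\) the vector of heights and by \(\sigma_{\leq j}(x)\) the array of all labels of the levels \(1,\ldots,j\). Two points are \textit{equivalent} if they have the same heights and, in each coordinate, the same labels at the open levels. Equivalent points are at distance zero. A set is \textit{saturated} if it is a union of equivalence classes. The next four sections are devoted to the following proposition.

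\begin{proposition}\label{prop:main}
Let \(S\subset\Omega\) be a saturated Borel set with \(P(S)\geq e^{-W}\), and put \(\eta=2m\,r_{W+1}\). Let \(D\geq 1\) and let \(f\colon S\to H\) be a Borel map with finitely many values such that
\begin{equation}\label{eq:f}
\tfrac1D\, d(x,y)-\eta\leq\abs{f(x)-f(y)}\leq d(x,y)+\eta
\end{equation}
for all \(x\), \(y\in S\). Then \(D\gtrsim m^{3/4}/\log^3 m\).
\end{proposition}

\section{Lipschitz maps on large sets have small variance}\label{sec:variance}

A \(1\)-Lipschitz map from a product of \(m\) spaces of diameter \(s\) to a Euclidean space has variance \(O(ms^2)\). We need this for maps that are defined only on a subset. Instead of extending the map, we extend the scalar function \(\abs{g(x)-g(y)}\), and we combine its concentration with the short diagonals inequality on which Enflo's argument is based.

\begin{lemma}\label{lem:variance}
Let \((Q,d,P)\) be a product of \(m\) spaces that are \(s\)-subgaussian. Let \(S\subset Q\) be a Borel set and \(g\colon S\to H\) a Borel map with \(\abs{g(x)-g(y)}\leq d(x,y)+s\). If \(\nu\) is a probability measure on \(Q\) with \(\nu(S)\geq\frac12\), then
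\[
\iint_{S\times S}\abs{g(x)-g(y)}^2\,d\nu\,d\nu\lesssim ms^2\,\big(1+\KL(\nu\,|\,P)\big)\log^3m .
\]
\end{lemma}

\begin{proof}
For \(x\), \(y\in Q\), let
\[
\Psi(x,y)=\inf_{u,v\in S}\big(\abs{g(u)-g(v)}+d(x,u)+d(y,v)\big).
\]
This function is \(1\)-Lipschitz on \(Q\times Q\), and on \(S\times S\) it satisfies
\begin{equation}\label{eq:psi}
\abs{g(x)-g(y)}-2s\leq\Psi(x,y)\leq\abs{g(x)-g(y)}.
\end{equation}
For \(n\geq0\) and \(b\geq1\), let \(E(n,b)\) be the supremum of \(\E\Psi=\iint\Psi\,dP\,dP\) over all such \(Q\), \(S\), \(g\) with \(2^n\) factors and \(P(S)\geq e^{-b}\). We claim that
\begin{equation}\label{eq:Enb}
E(n,b)\lesssim (n+1)\,s\sqrt{2^n(b+2n)}.
\end{equation}

Let \(n=0\). The pairs with \(d(x,y)>s\sqrt{2b+2}\) have measure at most \(\frac12e^{-2b}\). So \(\Psi\leq 3s\sqrt b\) on a subset of \(S\times S\) of measure at least \(\frac12e^{-2b}\), and \eqref{eq:tail} gives \(\E\Psi\lesssim s\sqrt b\).

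Now let \(n\geq1\) and write \(Q=Q'\times Q''\), with \(2^{n-1}\) factors each. Call a section of \(S\) in either direction \textit{large} if it has measure at least \(\frac14e^{-b}\). The points of \(S\) that lie in two large sections form a set \(S^*\) of measure at least \(\frac12e^{-b}\). Choose \(x'\), \(y'\in Q'\) and \(x''\), \(y''\in Q''\) independently at random and consider the rectangle \(\{x',y'\}\times\{x'',y''\}\). By two applications of the Cauchy--Schwarz inequality, all four corners lie in \(S^*\) with probability at least \(\frac1{16}e^{-4b}\). Put
\[
L=E(n-1,b+2)+Cs\sqrt{2^nb}.
\]
We apply \eqref{eq:tail} and \eqref{eq:psi} to the restriction of \(g\) to a large section. If \(C\) is large enough, then a given side has both endpoints in \(S^*\) and their images at distance more than \(L\) with probability at most \(\frac{1}{128}e^{-4b}\). Thus, with probability at least \(\frac1{32}e^{-4b}\), the rectangle lies in \(S\) and is mapped to a quadrilateral with sides at most \(L\).

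In a Euclidean space, such a quadrilateral has a diagonal of length at most \(\sqrt2L\). Both diagonals of the rectangle have the law \(P\otimes P\). Hence, \(\Psi\leq\sqrt2L\) with probability at least \(\frac1{64}e^{-4b}\), and \eqref{eq:tail} yields
\[
E(n,b)\leq\sqrt2\,E(n-1,b+2)+C's\sqrt{2^nb}.
\]
This proves \eqref{eq:Enb} by induction.

Finally, let \(K=\KL(\nu\,|\,P)\). By \eqref{eq:mass} we may take \(b=2K+2\), so that \((\E\Psi)^2\lesssim ms^2(1+K)\log^3m\). By \eqref{eq:DV} and \eqref{eq:subgaussian},
\[
\iint(\Psi-\E\Psi)^2\,d\nu\,d\nu\lesssim ms^2(1+K).
\]
The lemma now follows from \eqref{eq:psi}.
\end{proof}

\section{\(f\) is almost affine at some level}\label{sec:affine}

Let \(S\) and \(f\) be as in Proposition~\ref{prop:main}. In this section, only the upper bound in \eqref{eq:f} is used. Let \(\rx\) be a random point with law \(P(\,\cdot\,|\,S)\) and let \(B\) be an independent standard Brownian motion in \(\R^m\). For integers \(i\geq0\), put \(s_i=2^{-i}\) and \(j(i)=\min\{\lfloor i/\ell\rfloor,W\}\), and consider the \textit{observation}
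\[
O_i=\big(Z_i,\,\sigma_{\leq j(i)}(\rx)\big),\qquad\text{where}\quad Z_i=h(\rx)+B(s_i^2)\in\T^m.
\]
One obtains \(O_i\) from \(O_{i+1}\) by adding independent Gaussian noise and possibly forgetting the labels of one level. Thus, \(\rx\to\cdots\to O_{i+1}\to O_i\to\cdots\) is a Markov chain.

Let \(p_i(z,\tau)\) be the density of \(O_i\) with respect to the uniform probability measure. For each label array \(\tau\), the function \(p_i(\cdot,\tau)\) is either identically zero or positive and smooth. We disregard the arrays of the first kind and define
\[
f_i(z,\tau)=\E\big[f(\rx)\,\big|\,O_i=(z,\tau)\big],\qquad A_i=\nabla_zf_i,\qquad \xi_i=\nabla_z\log p_i.
\]
Here, the values of \(A_i\) are linear maps \(\R^m\to H\). When no argument is shown, these functions are evaluated at \(O_i\). Differentiating the Gaussian kernel gives
\begin{equation}\label{eq:formulas}
\xi_i=-s_i^{-2}\,\E\big[B(s_i^2)\,\big|\,O_i\big],\qquad A_i=-s_i^{-2}\,\E\big[(f(\rx)-f_i)\otimes B(s_i^2)\,\big|\,O_i\big].
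\end{equation}

Let \(K_i=\E\log p_i\) be the relative entropy of \(O_i\). By data processing,
\[
0\leq K_0\leq K_1\leq\dotsb\leq-\log P(S)\leq W.
\]
We put \(N=\ell W\) and \(\kappa_i=1+K_{i+\ell}-K_i\). This number measures how irregular \(S\) is at the scales just below \(s_i\). Notice that
\begin{equation}\label{eq:budget}
\sum_{i=0}^{N-1}\kappa_i\leq N+\ell W=2N.
\end{equation}

\begin{lemma}\label{lem:local}
For \(0\leq i<N\),
\begin{gather}
s_i^2\,\E\abs{\xi_i}^2\leq3\kappa_i,\qquad s_{i+1}^2\,\E\abs{\xi_{i+1}}^2\leq 3\kappa_i, \label{eq:fisher}\\
\E\abs{f(\rx)-f_i}^2\lesssim ms_i^2\,\kappa_i\log^3m. \label{eq:var}
\end{gather}
\end{lemma}

\begin{proof}
By de Bruijn's identity, the relative entropy of \((h(\rx)+B(t),\sigma_{\leq j(i)}(\rx))\) has derivative \(-\frac12I(t)\) in \(t\), where \(I(t)\) is the Fisher information in the variable \(z\). Moreover, \(I\) is non-increasing and \(I(s_i^2)=\E\abs{\xi_i}^2\). Integrating over \([s_{i+1}^2,s_i^2]\) and using data processing, we get \(\frac38s_i^2\,\E\abs{\xi_i}^2\leq K_{i+1}-K_i\). This holds for every \(i\geq 0\) and implies \eqref{eq:fisher}.

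To prove \eqref{eq:var}, we abbreviate \(s=s_i\), \(j=j(i)\) and \(O'=O_{i+\ell}\). Then \(r_{j+1}<s\) and \(\eta<s\), and \(O'\) contains the labels up to level \(j+1\). We regard the values of \(O'\) as points of \(\Omega\) by setting all further labels equal to \(1\). By Lemma~\ref{lem:metric},
\[
d(\rx,O')\leq\sum_{a=1}^m\abs{B_a(s_{i+\ell}^2)}+m\,r_{j+2}.
\]
Since \(r_{j+2}<s_{i+\ell}=m^{-10}s\), we have \(d(\rx,O')<s\) with probability at least \(1-e^{-m}\).

Let \(S'=\{y\in\Omega: d(y,S)<s\}\). Enumerate the values of \(f\) and, for \(y\in S'\), let \(g(y)\) be the first value \(v\) with \(d(y,f^{-1}(v))<s\). Then \(\abs{g(y)-g(y')}\leq d(y,y')+3s\), and \(\abs{g(O')-f(\rx)}\leq 3s\) whenever \(d(\rx,O')<s\).

Let \(\nu_o\) be the conditional law of \(O'\) given \(O_i=o\), and let \(P_o\) be the corresponding law in the case \(S=\Omega\). The chain rule gives
\[
\E\KL(\nu_{O_i}\,|\,P_{O_i})=K_{i+\ell}-K_i.
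\]
Under \(P_o\), the \(m\) coordinates are independent. In each of them, the height is a wrapped Gaussian with variance at most \(s^2\), the label of level \(j+1\) is uniform, and all other labels are fixed. By Lemma~\ref{lem:metric}, each factor is \(Cs\)-subgaussian for a universal \(C\geq 3\). So Lemma~\ref{lem:variance} applies to \(g\) and \(\nu_o\) whenever \(\nu_o(S')\geq\frac12\), and this fails for \(o=O_i\) with probability at most \(2e^{-m}\).

Let \((\tilde\rx,\tilde O')\) be a copy of \((\rx,O')\) that is conditionally independent of it given \(O_i\). Outside an event of probability at most \(4e^{-m}\), we have \(\nu_{O_i}(S')\geq\frac12\), both \(O'\) and \(\tilde O'\) lie in \(S'\), and
\[
\abs{f(\rx)-f(\tilde\rx)}\leq\abs{g(O')-g(\tilde O')}+6s.
\]
As \(\diam f(S)\leq2m\), it follows that
\[
2\,\E\abs{f(\rx)-f_i}^2=\E\abs{f(\rx)-f(\tilde\rx)}^2\lesssim ms^2\kappa_i\log^3m+m^2e^{-m}.
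\]
The last term is at most \(s^2\), because \(s\geq m^{-10\sqrt m}\).
\end{proof}

For the rest of this section, let \(p=1+1/\log m\) and \(\tnorm{\cdot}=\tnorm{\cdot}_p\). Then
\begin{equation}\label{eq:nuclear}
\E\norm{A}_1\leq e\cdot\tnorm{A}
\end{equation}
for every random linear map \(A\colon\R^m\to H\). If \(S=\Omega\), then \((A_i)\) is a martingale. The next lemma controls the defect \(E_i=A_i-\E[A_{i+1}\,|\,O_i]\) in general. The point is that its bound is smaller than the one for \(A_i\) by a factor of order \(\sqrt m\).

\begin{lemma}\label{lem:defect}
For \(0\leq i<N\),
\[
\tnorm{A_i}\lesssim m\sqrt{\kappa_i}\,\log^{3/2}m\qquad\text{and}\qquad\tnorm{E_i}\lesssim\sqrt m\,\kappa_i\log^{3/2}m.
\]
\end{lemma}

\begin{proof}
Define \(t\in(2,4]\) by \(\frac1p=\frac12+\frac1t\). By the inequalities of Jensen and H\"older, random vectors \(v\) and \(w\) satisfy
\begin{equation}\label{eq:rank-one}
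\tnorm{\E[v\otimes w\,|\,O_i]}\leq\norm{v}_{L_2}\norm{w}_{L_t}.
\end{equation}
Since \(\norm{B(s_i^2)}_{L_4}\lesssim s_i\sqrt m\), the first estimate follows from \eqref{eq:formulas} and \eqref{eq:var}.

The functions \(p_i\) and \(f_ip_i\) are obtained from \(p_{i+1}\) and \(f_{i+1}p_{i+1}\) by a Gaussian convolution and an average over the forgotten labels. Both operations commute with \(\nabla_z\). Differentiating and dividing by \(p_i\), we find that
\[
\xi_i=\E[\xi_{i+1}\,|\,O_i],\qquad A_i+f_i\otimes\xi_i=\E[A_{i+1}+f_{i+1}\otimes\xi_{i+1}\,|\,O_i].
\]
Hence,
\[
E_i=\E\big[(f_{i+1}-f_i)\otimes\xi_{i+1}\,\big|\,O_i\big].
\]
We have \(\norm{f_{i+1}-f_i}_{L_2}\leq\norm{f(\rx)-f_i}_{L_2}\). Further, \(\norm{\xi_{i+1}}_{L_2}\lesssim\sqrt{\kappa_i}/s_i\) by \eqref{eq:fisher} and \(\norm{\xi_{i+1}}_{L_4}\lesssim\sqrt m/s_i\) by \eqref{eq:formulas}. Now \(\frac1t=\frac{1-\vartheta}{2}+\frac{\vartheta}{4}\) with \(\vartheta=4(1-\frac1p)\leq4/\log m\). So interpolation yields \(\norm{\xi_{i+1}}_{L_t}\lesssim\sqrt{\kappa_i}/s_i\), and the second estimate follows from \eqref{eq:rank-one} and \eqref{eq:var}.
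\end{proof}

\begin{proposition}\label{prop:affine}
There is a level \(j\leq W/2\) such that, with
\[
i_-=(j-1)\ell,\qquad i_+=j\ell+\ell/30,\qquad L=\E[A_{i_+}\,|\,O_{i_-}],
\]
we have
\[
\kappa_{i_+}\leq m^{1/10},\qquad\E\norm{L}_1\lesssim m\log^{5/2}m,\qquad\E\norm{A_{i_+}-L}_1\lesssim m^{3/4}\log^3m.
\]
\end{proposition}

\begin{proof}
Let \(R=Cm\log^{5/2}m\) with a large constant \(C\). Since \(N\asymp\sqrt m\log m\), Lemma~\ref{lem:defect} and \eqref{eq:budget} give \(\sum_{i<N}\tnorm{E_i}\leq R/2\). By \eqref{eq:budget} there is also an index \(i_0\in[N/2,N)\) with \(\kappa_{i_0}\leq4\), and so \(\tnorm{A_{i_0}}\leq R/2\). For \(i<i'\), the Markov property shows that
\begin{equation}\label{eq:chain}
\tnorm{A_i}\leq\tnorm{\E[A_{i'}\,|\,O_i]}+\sum_{k=i}^{i'-1}\tnorm{E_k}.
\end{equation}
In particular, \(\tnorm{A_i}\leq R\) for all \(i\leq N/2\). Combining \eqref{eq:chain} with \eqref{eq:RX}, we obtain for \(i<i'\leq N/2\),
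\begin{equation}\label{eq:telescope}
(p-1)\,\tnorm{A_{i'}-\E[A_{i'}\,|\,O_i]}^2\leq\tnorm{A_{i'}}^2-\tnorm{A_i}^2+2R\sum_{k=i}^{i'-1}\tnorm{E_k}.
\end{equation}

The intervals \([i_-,i_+]\) belonging to \(j=2,4,\ldots,W/2-2\) are disjoint and contained in \([0,N/2]\). We sum \eqref{eq:telescope} over these intervals and the gaps between them, and get
\[
\sum_j\tnorm{A_{i_+}-\E[A_{i_+}\,|\,O_{i_-}]}^2\leq2R^2\log m.
\]
There are \(W/4-1\) summands, and by \eqref{eq:budget} at most \(2Nm^{-1/10}=o(W)\) of them have \(\kappa_{i_+}>m^{1/10}\). One of the remaining summands is at most \(10R^2W^{-1}\log m\lesssim m^{3/2}\log^6m\). We conclude by \eqref{eq:nuclear}.
\end{proof}

\section{Graphs of maps with small derivative}\label{sec:graphs}

A map whose derivative has small nuclear norm need not be close to a constant at the precision we require, because it can vary strongly in a few directions, and these may change from point to point. In this section we prove a substitute. If one starts at a typical point of the graph and changes the argument at random while keeping the value fixed, then one stays close to the graph. The proof uses the regularization of Lasry and Lions \cite{LL}, which provides cutoff functions with bounds that do not depend on the dimension.

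\begin{lemma}\label{lem:cutoff}
Let \(\Gamma\) be a non-empty subset of a Euclidean space and \(\rho>0\). There is a smooth function \(\Theta\) with values in \([0,1]\) that vanishes on \(\Gamma\), equals \(1\) at distance at least \(\rho\) from \(\Gamma\), and satisfies \(\abs{\nabla\Theta}\lesssim\rho^{-1}\) and \(\norm{\nabla^2\Theta}_\infty\lesssim\rho^{-2}\).
\end{lemma}

\begin{proof}
We may suppose that \(\rho=1\). Let \(u(y)=\dist(y,\Gamma)^2\) and
\[
w(y)=\sup_z\big(u(z)-2\abs{y-z}^2\big).
\]
Then \(u\leq w\leq2u\), and \(w(y)+2\abs{y}^2\) is convex. The function \(u(z)-\abs{z}^2\) is concave, and so
\[
w(y)-2\abs{y}^2=\sup_z\big(u(z)-\abs{z}^2-\abs{z-2y}^2\big)
\]
is concave, being the partial supremum of a jointly concave function. Let \(\tilde w\) be the convolution of \(w\) with a symmetric mollifier of small support. Then \(\norm{\nabla^2\tilde w}_\infty\leq4\) and \(\abs{\tilde w-w}\leq\frac14\). Since \(\tilde w\geq0\), we also have \(\abs{\nabla\tilde w}^2\leq8\tilde w\). Now take \(\Theta=\phi\circ\tilde w\), where \(\phi\colon\R\to[0,1]\) is a fixed smooth function that vanishes on \((-\infty,\frac14]\) and equals \(1\) on \([\frac34,\infty)\).
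\end{proof}

\begin{lemma}\label{lem:graph}
Let \(U\) be a random vector in \(\R^m\) with a positive smooth density \(\varpi\), let \(\zeta=\nabla\log\varpi(U)\) be integrable, and let \(G\) be an independent standard Gaussian vector in \(\R^m\). Let \(F\colon\R^m\to H\) be smooth with bounded derivative. Then for every Borel set \(\Gamma\subset H\times\R^m\) and all \(r\), \(\rho>0\),
\begin{multline*}
\Pr\big[\dist\big((F(U),U+rG),\Gamma\big)\geq\rho\big]\\
\leq\Pr\big[(F(U),U)\notin\Gamma\big]+Cr^2\Big(\frac{\E\norm{\nabla F(U)}_1}{\rho^2}+\frac{\E\abs{\zeta}}{\rho}\Big),
\end{multline*}
where \(C\) is a universal constant.
\end{lemma}

\begin{proof}
We may suppose that \(\Gamma\) is non-empty. Let \(\Theta(y,u)\) be given by Lemma~\ref{lem:cutoff} and put \(\psi(t)=\E\,\Theta(F(U),U+\sqrt t\,G)\). The probability on the left is at most \(\psi(r^2)\), the one on the right is at least \(\psi(0)\), and
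\[
\psi'(t)=\tfrac12\,\E\,(\Delta_u\Theta)(F(U),U+\sqrt t\,G).
\]
Fix \(g\in\R^m\) and consider the bounded vector field \(V(u)=(\nabla_u\Theta)(F(u),u+g)\) on \(\R^m\). Its divergence
\[
\operatorname{div}V=\Delta_u\Theta+\tr\big(\nabla_y\nabla_u\Theta\cdot\nabla F\big)
\]
is bounded as well, so integration by parts gives \(\E\operatorname{div}V(U)=-\E\langle V(U),\zeta\rangle\). Therefore,
\[
\big|\E\,(\Delta_u\Theta)(F(U),U+g)\big|\lesssim\rho^{-2}\,\E\norm{\nabla F(U)}_1+\rho^{-1}\,\E\abs{\zeta}.
\]
It remains to average over \(g=\sqrt t\,G\) and to integrate over \(t\in[0,r^2]\).
\end{proof}

\section{\(f\) collapses two distant points}\label{sec:collapse}

We now bring the previous sections together. The idea is as follows. The labels of \(\rx\) at level \(j\) can be changed freely in the coordinates where this level is closed. For each choice of these labels, Lemma~\ref{lem:graph} lets us move to heights at which many of these coordinates are open, while keeping track of the value of \(f\). There are more choices than possible values.

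\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose that \(D\leq c\,m^{3/4}/\log^3m\), where \(c>0\) is a small universal constant. Let \(j\), \(i_-\), \(i_+\) and \(L\) be as in Proposition~\ref{prop:affine}. We write \(s_\pm\), \(Z_\pm\), \(O_\pm\), \(p_+\), \(f_+\), \(A_+\), \(\xi_+\) for the objects with index \(i_\pm\), and we put
\[
r=r_j,\qquad\gamma=10^{-5},\qquad\alpha=mr/D,\qquad\rho=\gamma r\sqrt m.
\]
Then \(s_-=m^{10}r\), \(s_+=m^{-1/3}r\), \(\alpha\geq m^{1/4}r\) and \(\eta\leq\gamma\alpha\). The observation \(O_-\) contains the labels up to level \(j-1\), and \(O_+\) those up to level \(j\). By \eqref{eq:var},
\[
\alpha^{-2}\,\E\abs{f(\rx)-f_+}^2\lesssim m^{-1/15}\log^3m.
\]
Hence, with probability \(1-o(1)\) as \(m\to\infty\),
\begin{equation}\label{eq:typical}
\abs{f(\rx)-f_+}<\gamma\alpha\qquad\text{and}\qquad\abs{h(\rx)-Z_+}<\rho.
\end{equation}

Let \(U=B(s_+^2)-B(s_-^2)\in\R^m\), so that \(Z_+=Z_-+U\). We condition on \((Z_-,\sigma_{\leq j}(\rx))=(z,\tau)\). This determines \(L\), and the conditional density of \(U\) is proportional to
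\[
p_+(z+u,\tau)\exp\Big(-\frac{\abs{u}^2}{2(s_-^2-s_+^2)}\Big).
\]
Its logarithmic gradient at \(U\) is \(\zeta=\xi_+-U/(s_-^2-s_+^2)\). By \eqref{eq:fisher} and \(\kappa_{i_+}\leq m^{1/10}\), the unconditional expectation of \(\abs{\zeta}\) is at most \(m^{2/5}/r\). Define
\[
F(u)=\frac{\rho}{\gamma\alpha}\big(f_+(z+u,\tau)-Lu\big),\qquad\text{so that}\quad\nabla F(U)=\frac{D}{\sqrt m}\,(A_+-L).
\]
Let \(\Gamma\) be the graph \(\{(F(u),u)\}\) over the open set of those \(u\in\R^m\) for which there is a point \(x\in S\) with
\[
\sigma_{\leq j}(x)=\tau,\qquad\abs{h(x)-(z+u)}<\rho,\qquad\abs{f(x)-f_+(z+u,\tau)}<\gamma\alpha.
\]
If \eqref{eq:typical} holds, then \((F(U),U)\in\Gamma\). Let \(G\) be a standard Gaussian vector independent of \((\rx,B)\) and put \(U'=U+rG\). We apply Lemma~\ref{lem:graph} and average over \((z,\tau)\). By Proposition~\ref{prop:affine},
\[
\Pr\big[\dist\big((F(U),U'),\Gamma\big)\geq\rho\big]\leq o(1)+\frac{C}{\gamma^2m}\cdot\frac{D}{\sqrt m}\cdot m^{3/4}\log^3m+\frac{Cm^{2/5}}{\gamma\sqrt m}.
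\]
This is less than \(\frac14\) if \(c\) is small enough. Write \(y=Z_-+U'=Z_++rG\in\T^m\). Using \eqref{eq:typical} and the definition of \(\Gamma\), we see that the following holds with probability at least \(\frac34-o(1)\).
\begin{enumerate}
\item[(a)] There are \(u\in\R^m\) and \(x\in S\) with \(\sigma_{\leq j}(x)=\sigma_{\leq j}(\rx)\), \(\abs{u-U'}<\rho\), \(\abs{h(x)-y}<2\rho\), and
\[
\big|(f(x)-Lu)-(f(\rx)-LU)\big|<3\gamma\alpha.
\]
\end{enumerate}

Let \(I_0\) be the set of coordinates \(a\in\{1,\ldots,m\}\) such that level \(j\) is closed at \(h_a(\rx)\), and let
\[
I=\big\{a\in I_0: y_a\bmod r\in[\tfrac58r,\tfrac78r]\big\}.
\]
By Hoeffding's inequality and \(P(S)\geq e^{-W}\), we have \(\abs{I_0}\geq m/4\) with probability at least \(1-e^{W-m/8}\). Given \((\rx,B)\), the elements of \(I_0\) belong to \(I\) independently, each with probability at least \(\frac15\). Together with the bound on \(\E\norm{L}_1\), this shows that with probability \(1-o(1)\),
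\begin{enumerate}
\item[(b)] \(\abs{I}\geq m/40\) and \(\norm{L}_\infty\leq m^2\).
\end{enumerate}

Now, condition on \(B\), on \(G\), and on all of \(\rx\) except for the vector \(\lambda\in\{1,\ldots,q\}^{I_0}\) of its labels at level \(j\) in the coordinates \(I_0\). This determines \(L\), \(U\), \(U'\), \(y\) and \(I\), and it determines \(\rx\) up to equivalence. Since \(S\) is saturated, \(\lambda\) is conditionally uniform. We fix a value of the conditioning for which (b) holds and (a) holds for at least half of all \(\lambda\). For each such \(\lambda\), we choose \(u(\lambda)\) and \(x(\lambda)\) as in (a).

The ball of radius \(\rho\) around \(U'\) is covered by at most \(m^{4m}\) cubes of side length \(m^{-3}r\). So for a proportion of at least \(\frac12m^{-4m}\) of all \(\lambda\), the vectors \(u(\lambda)\) lie in a common cube. On the other hand, the proportion of those \(\lambda\) that agree with a given one in at least half of the coordinates of \(I\) is at most
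\[
2^mq^{-m/80}=2^mm^{-5m}<\tfrac12m^{-4m}.
\]
Hence, there are \(\lambda\) and \(\lambda'\) that differ in at least \(m/80\) coordinates of \(I\) and satisfy \(\abs{u(\lambda)-u(\lambda')}\leq m^{-5/2}r\). Put \(x=x(\lambda)\) and \(x'=x(\lambda')\). The two corresponding values of \(f(\rx)\) differ by at most \(\eta\), so (a) and (b) give
\begin{equation}\label{eq:close}
\abs{f(x)-f(x')}\leq6\gamma\alpha+m^{-1/2}r+\eta\leq8\gamma\alpha.
\end{equation}

Since \(\abs{h(x)-y}<2\rho\), at most \(1024\gamma^2m\) coordinates satisfy \(\abs{h_a(x)-y_a}>r/16\), and the same is true for \(x'\). This leaves at least \(m/100\) coordinates in \(I\) in which \(x\) and \(x'\) satisfy the assumptions of Lemma~\ref{lem:metric}\eqref{it:lower}. Consequently, \(d(x,x')\geq mr/1600\), and \eqref{eq:f} yields
\[
\abs{f(x)-f(x')}\geq\frac{\alpha}{1600}-\eta>8\gamma\alpha.
\]
This contradicts \eqref{eq:close}.
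\end{proof}

\section{Proof of main results}\label{sec:proofs}

We first pass from \(\Omega\) to a finite metric space. Let \(M\subset\Omega\) consist of the points all of whose heights lie in \(r_{W+1}\cdot(\Z+\frac12)\). For distinct \(x\), \(y\in M\), put
\[
d_M(x,y)=d(x,y)+r_{W+1}.
\]
This metric is the sum of two \(L_1\)-pseudometrics. As \(M\) is finite, \((M,d_M)\) is therefore isometric to a subset of \(\ell_1\). Its size satisfies
\begin{equation}\label{eq:size}
\log\abs{M}=m\log\big(2m^{10(W+1)}q^W\big)\asymp m^{3/2}\log m.
\end{equation}
In view of \eqref{eq:size}, Theorem~\ref{thm:robust} follows at once from the next result.

\begin{theorem}\label{thm:M}
Every \(Y\subset M\) with \(\abs{Y}\geq e^{-\sqrt m}\abs{M}\) satisfies \(c_2(Y)\gtrsim m^{3/4}/\log^3m\).
\end{theorem}

\begin{proof}
Let \(g\colon Y\to H\) satisfy \(\frac1Dd_M(y,y')\leq\abs{g(y)-g(y')}\leq d_M(y,y')\). Let \(\pi\colon\Omega\to M\) replace each height in \(r_{W+1}\cdot[k,k+1)\) by \(r_{W+1}\cdot(k+\frac12)\). This does not change which levels are open, it maps \(P\) to the uniform measure on \(M\), and \(d(x,\pi(x))\leq m\,r_{W+1}/2\).

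Let \(S\) be the set of all \(x\in\Omega\) such that \(\pi(x)\) is equivalent to a point of \(Y\). Choose such a point \(y(x)\), depending only on \(\pi(x)\), and put \(f(x)=g(y(x))\). Then \(S\) is saturated and \(P(S)\geq e^{-W}\). Moreover, \(\abs{d_M(y(x),y(x'))-d(x,x')}\leq\eta\) for all \(x\), \(x'\in S\), so \eqref{eq:f} holds. Now apply Proposition~\ref{prop:main}.
\end{proof}

To obtain arbitrarily large examples for a fixed \(\epsilon\), we use the composition technique of \cite{BLMN}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By adjusting \(c\), we may suppose that \(\epsilon\) is small. Put \(\epsilon_m=\sqrt m/\log\abs{M}\), so that \(\epsilon_m\asymp1/(m\log m)\) by \eqref{eq:size}. Let \(m\) be the largest power of \(64\) with \(\epsilon_m\geq2\epsilon\). Then \(m\asymp1/(\epsilon\log(1/\epsilon))\). By Theorem~\ref{thm:M}, there is a number
\[
D_0\gtrsim\epsilon^{-3/4}\log^{-15/4}(1/\epsilon)
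\]
such that every subset of \(M\) with at least \(\abs{M}^{1-2\epsilon}\) points has Euclidean distortion at least \(D_0\).

Choose \(\delta\in(0,\frac12)\) with \(2\delta\diam M\leq r_{W+1}\), and equip \(X_t=M^t\) with the metric \(\sum_{k=1}^t\delta^kd_M(x_k,y_k)\). This space is isometric to a subset of \(\ell_1\). If two points first differ in the \(k\)-th entry, then their distance lies between \(\delta^kd_M(x_k,y_k)\) and twice this number.

Let \(Y\subset X_t\) satisfy \(c_2(Y)<D_0/2\). Fix a prefix of length \(k-1\), and for each of its continuations to length \(k\) that occurs in \(Y\), pick one point of \(Y\) realizing it. The points picked form a copy, with distortion at most \(2\), of a subset of \(M\). Hence, there are fewer than \(\abs{M}^{1-2\epsilon}\) continuations. It follows that
\begin{equation}\label{eq:count}
Y\text{ has at most }\abs{M}^{(1-2\epsilon)k}\text{ prefixes of length }k.
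\end{equation}
Given \(n\), choose \(t\) with \(\abs{M}^{t-1}<n\leq\abs{M}^t\), and let \(X\) be any \(n\)-point subset of \(X_t\). By \eqref{eq:count}, a subset of \(X\) with distortion less than \(D_0/2\) has at most \((n\abs{M})^{1-2\epsilon}\) points. For large \(n\), this is less than \(n^{1-\epsilon}\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hausdorff}]
Take \(t=\infty\) in the preceding proof. The compact set \(X=X_\infty\) is bi-Lipschitz equivalent to the space of infinite words over \(M\) in which two words that first differ in the \(k\)-th entry have distance \(\delta^k\). Hence, \(\dim_HX=\log\abs{M}/\log(1/\delta)\). If \(c_2(Y)<D_0/2\), then \eqref{eq:count} holds for every \(k\), and so \(\dim_HY\leq(1-2\epsilon)\dim_HX\).
\end{proof}

\section{On the optimal exponent}\label{sec:exponent}

Theorem~\ref{thm:main} and the upper bound in \eqref{eq:known} place the exponent of \(D(\epsilon)\) between \(\frac34\) and \(1\). Our analysis of the space \(M\) cannot be improved by more than logarithmic factors, since \(c_2(M)\lesssim m^{3/4}\sqrt{\log m}\) by \cite{CNR} and \eqref{eq:size}. One could try to use more than \(\sqrt m\) levels. But then the defects in Lemma~\ref{lem:defect} add up to more than the bound for the derivative, and the argument gives no further gain. So a larger exponent would seem to require a new idea.

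\begin{question}\label{qe:exponent}
Is it true that \(D(\epsilon)=\epsilon^{-3/4+o(1)}\) as \(\epsilon\to0\)?
\end{question}

The theorems of \cite{ALN, CNR} hold for all metrics of negative type, that is, metrics whose square root is Euclidean. This class contains the subsets of \(\ell_1\), so Theorem~\ref{thm:main} also rules out the exponent \(\frac12\) for it. We do not know whether the two classes have the same exponent.

\end{document}
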